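\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\hh}{{\bf h}}
\newcommand{\tf}{\widetilde{\bf f}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[A uniform proof of the extended strange duality]{A uniform proof of the strange duality between hypersurface and complete intersection singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebeling and Takahashi showed that the Dolgachev and Gabrielov numbers of a virtual hypersurface singularity are the Gabrielov and Dolgachev numbers of a dual complete intersection. We prove this without computing any of these numbers. Both halves of the duality follow from the transposition of a single $4\times 4$-matrix.
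\end{abstract}
\maketitle

\section*{Introduction}
Arnold's strange duality \cite{A2} interchanges the Dolgachev and the Gabrielov numbers of the exceptional unimodal singularities. Ebeling and Wall \cite{EW} extended it to complete intersections in $\CC^4$. Ebeling and Takahashi \cite{ET} obtained this extension from the Berglund--H\"ubsch transposition \cite{BH} and placed it in seven two-parameter families. Each member consists of a polynomial $\hh(x,y,z)$, called a virtual singularity, and a dual pair $(\tf_1,\tf_2)$ of polynomials in four variables. Their main theorem \cite[Theorem~4]{ET} says that the Gabrielov numbers of either side are the Dolgachev numbers of the other.

The proof in \cite{ET} is a comparison of tables. Behind the tables are 28 separate determinations of isotropy groups and cusp normal forms, four for each family, most of which are left to the reader. The related dualities of \cite{ET1,ET2} are also established case by case, and we know of no other proof.

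The purpose of this paper is to replace these calculations by one argument. With an auxiliary variable, $\hh-xyz$ becomes a pair of equations governed by a $4\times4$-matrix $B$, and the dual pair is governed by $B^T$. We then prove two general facts. A Gabrielov number is the least $\gamma$ for which a certain Laurent monomial $x_j^\gamma/\pi$ is a product of the monomials given by the rows of the matrix. On the transposed side, the orders of vanishing of the coordinates along an exceptional orbit are the exponents of such a product, the least one, and its $\gamma$ is the order of the isotropy group. Applying these facts to $B$ and to $B^T$ gives the two halves of the theorem. The list of families is needed only to see that certain weights are positive and certain orbits are smooth. No result of \cite{ET} is used, and we do not discuss the formula for zeta functions given there.

Several ingredients are borrowed. The transposition of a complete intersection together with a partition of the variables belongs to the duality of nef-partitions \cite{Bo}; see \cite{T,ACG}. The reduction to a formal normal form is Arnold's method \cite{A1}, which is also used in \cite{ET1,ET2}. The Laurent expansion that controls this reduction is modelled on the usual expansion of periods in toric mirror symmetry \cite{BvS}. For hypersurfaces, the orders of vanishing appear, type by type, as the exponents of an embedding of graded rings in \cite[Section~2]{ET1}.

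Sections~\ref{sec:virt} and~\ref{sec:DG} set up the polynomials and their invariants, and Section~\ref{sec:pairs} introduces the matrix. The two general facts are proved in Sections~\ref{sec:cusp} and~\ref{sec:orb}, and the theorem is deduced in Section~\ref{sec:dual}. We close with two examples.

\section{Virtual singularities}\label{sec:virt}
Let $k\geq1$ and $n\geq2$ be integers, and let $m=x^{b_1}y^{b_2}z^{b_3}$ and $m'=x^{c_1}y^{c_2}z^{c_3}$ be the monomials in a row of Table~\ref{tab}. Note that $mm'$ is $y^2z^n$ or $xy^2z^n$. The {\em virtual singularity} and its two weighted homogeneous parts are
\begin{gather*}
\hh=(y+x^k)m+m'-x^{k+1}z,\\
\hh_1=x^km+m'-x^{k+1}z,\qquad \hh_2=(y+x^k)m+m'.
\end{gather*}
The {\em dual pair} is
\[
\tf_1=XY-U^{b_2}V^{c_2},\qquad \tf_2=X^kU^{b_1}V^{c_1}+YU+U^{b_3}V^{c_3}.
\]
Here $(U,V)=(Z,W)$ if $m=z^n$ and $(U,V)=(W,Z)$ otherwise. Thus the last term of $\tf_2$ is $Z^n$, and $\tf_1$ is $XY-ZW$ for the types with $\sharp$ and $XY-W^2$ for the others. These are the polynomials of \cite[Tables~1--3]{ET}, with $x,y$ and $X,Y$ interchanged for the first three types.

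\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & Parameters in \cite{ET} & $m$ & $m'$ & $p,\ q$\\
\hline
IIA & $n,\ 3,\ 6k$ & $y^2$ & $z^n$ & $3k,\ 0$\\
III & $n,\ 2,\ 2k$ & $xy^2$ & $z^n$ & $3k+1,\ 0$\\
${\rm IV}_1$ & $3,\ 6k,\ 6kn$ & $y^2$ & $xz^n$ & $3k,\ 1$\\
IIB & $2k,\ 2,\ 2n$ & $z^n$ & $y^2$ & $2k,\ k$\\
${\rm IV}_2$ & $2k+1,\ 4k+2,\ (4k+2)n$ & $z^n$ & $xy^2$ & $2k+1,\ k$\\
${\rm IIB}^\sharp$ & $2k,\ 2,\ 2n$ & $y$ & $yz^n$ & $2k,\ k$\\
${\rm IV}_2^\sharp$ & $2k+1,\ 4k+2,\ (4k+2)n$ & $xy$ & $yz^n$ & $2k+1,\ k$\\
\hline
\end{tabular}
\end{center}
\caption{The seven families. The numbers $p,q$ are defined by $\{ym,m'\}=\{x^p,x^qz^n\}$ for $y=x^k$.}\label{tab}
\end{table}

\begin{lemma}\label{lem:weights}
Each of $\hh_1$, $\hh_2$ and $(\tf_1,\tf_2)$ is weighted homogeneous with positive weights, and the weights are unique up to a common factor.
\end{lemma}

\begin{proof}
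For $\hh_2$ the weights are $(n,kn,p-q)$ and the degree is $pn$.

For $\hh_1$ the conditions are $\deg m=w_x+w_z$ and $\deg m'=(k+1)w_x+w_z$. For the types without $\sharp$, one of them makes $(n-1)w_z$ a positive multiple of $w_x$, and the other makes $2w_y-w_z$ a non-negative multiple. For the types with $\sharp$, they give $nw_z=(k+b_1)w_x$ and $w_y=w_z+(1-b_1)w_x$.

The weights of the pair are determined by the degree of $\tf_2$. If this is $1$, the conditions are
\[
nw_Z=1,\quad pw_W+qw_Z=k+1,\quad w_Y=1-w_U,\quad kw_X=1-b_1w_U-c_1w_V.
\]
Since $q<k+1<p+q/n$, both $w_Z$ and $w_W$ lie strictly between $0$ and $1$. Since $b_1+c_1\leq1$, we get $w_X,w_Y>0$.
\end{proof}

The {\em Gorenstein parameter} of a weighted homogeneous system of equations is the sum of the degrees minus the sum of the weights. For $\hh_2$ it is
\[
a:=n(p-k-1)-(p-q).
\]
The hypothesis $[G_f:G_0]=2$ of \cite{ET} says that the weights $(n,kn,p-q)$ are coprime, that is, $\gcd(n,a)=1$. {\em We shall only assume that $a\neq0$.} One has $a<0$ only if $k=1$ and the type is IIB, ${\rm IIB}^\sharp$, or IIA with $n=2$.

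\section{Dolgachev and Gabrielov numbers}\label{sec:DG}
Let $\widetilde S$ be the surface $\tf_1=\tf_2=0$. With a fourth variable $u$, the surfaces $\hh_1=0$ and $\hh_2=0$ become
\begin{equation}\label{eq:S}
\begin{aligned}
S_1&:\quad u-x^k=0, & um+m'-uxz&=0,\\
S_2&:\quad u-x^k-y=0, & um+m'&=0.
\end{aligned}
\end{equation}

Each of these is a surface $S\subset\CC^4$ given by a binomial and a trinomial, with positive weights which are unique up to a factor. For such a surface, let $G$ be the group of diagonal transformations which multiply each equation by a scalar. It is the common kernel of three characters, namely quotients of terms of the same equation. They are independent because the weights are unique. The group $G$ acts freely on $S^\circ:=S\cap(\CC^\ast)^4$, and the terms of the trinomial identify $S^\circ/G$ with the line $L=\{\xi_1+\xi_2+\xi_3=0\}\subset\PP^2$ minus the three points $\xi_i=0$.

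Let $\overline S$ be the closure of $S^\circ$ in $\CC^4\setminus\{0\}$. Then $\overline S/G$ is a projective curve with normalization $L$. Hence each term $\mu$ of the trinomial determines an orbit $O(\mu)$, the image of the point of $L$ at which this term vanishes. These orbits make up $\overline S\setminus S^\circ$. If $S$ is smooth along $O(\mu)$, then the normalization is an isomorphism over a neighbourhood of this orbit. In particular, $O(\mu)$ then differs from the other two.

\begin{lemma}\label{lem:smooth}
The surface $\widetilde S$ is smooth outside the origin, $S_1$ is smooth along $O(um)$ and $O(m')$, and $S_2$ is smooth along $O(x^k)$ and $O(u)$.
\end{lemma}

\begin{proof}
We regard $S_1$ and $S_2$ as hypersurfaces in $\CC^3$. Suppose that a combination $\sum\lambda_s\,dg_s$ of the differentials of the equations vanishes at a point of one of the surfaces. Applying the operators $x_j\partial/\partial x_j$ gives a linear relation between the exponent vectors of the terms. Since $g_s=0$ and the quotients of terms are independent, $\lambda_s\mu$ vanishes at the point for every term $\mu$ of $g_s$.

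Consider a singular point of $\widetilde S$ other than the origin. If $\lambda_2=0$, then $d\tf_1=0$, so $X=Y=W=0$ and hence $Z=0$. Thus $\lambda_2\neq0$, all terms of $\tf_2$ vanish, and $Z=0$. At least one of the first two terms of $\tf_2$ is free of $Z$, and both are for the types with $\sharp$. Together with $\tf_1=0$, this puts the point on the $X$-axis, on the $Y$-axis or, for the types with $\sharp$, on the $W$-axis. There $(d\tf_1,d\tf_2)$ equals, respectively,
\[
\bigl(X\,dY,\ X^kd(U^{b_1}V^{c_1})\bigr),\quad (Y\,dX,\ Y\,dU+\ast\,dX),\quad (-W\,dZ,\ W\,dY+\ast\,dX).
\]
The $X$-axis lies on $\widetilde S$ only if $b_1+c_1=1$. So the differentials are independent, a contradiction.

The surface $S_1$ is smooth where $x\neq0$, since there either $x^{k+1}z\neq0$ or $\partial\hh_1/\partial z=-x^{k+1}$. These points belong to $\overline S_1$, as neither $y$ nor $z$ divides $\hh_1$. One of the terms $um=x^km$ and $m'$ contains $z^n$. Its quotient by $x^{k+1}z$ vanishes on the $x$-axis, which is therefore its orbit. For the types without $\sharp$, the other term is the only one containing $y$, and its orbit is given by $y=0$, $xz\neq0$. For the types with $\sharp$, its orbit is the $z$-axis, along which $\hh_1=y(x^{k+b_1}+z^n)-x^{k+1}z$ is non-singular.

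On $S_2$, the points with $y=0$, $x\neq0$ satisfy $y/x^k=0$, so they lie on neither $O(x^k)$ nor $O(u)$. Any other point at which all terms of $\hh_2$ vanish is on the $y$-axis or the $z$-axis. If such an axis lies on $S_2$, then $ym$ or $m'$ is linear in the other two variables, so $S_2$ is smooth along it.
\end{proof}

\begin{definition}
The {\em Dolgachev numbers} of $(\tf_1,\tf_2)$ are the orders of the isotropy groups of the three orbits $O(\mu)\subset\widetilde S$. Those of $\hh$ are the orders of the isotropy groups of $O(um),O(m')\subset S_1$ and of $O(x^k),O(u)\subset S_2$.
\end{definition}

\begin{remark}\label{rem:conv}
These are the orbits used in \cite{ET}. Indeed, $\widetilde S$ is normal and connected, hence irreducible, so all its other orbits outside the origin are free. For $S_s$, one discards in \cite{ET} a coordinate plane contained in $S_s$ or, if there is none, the singular locus. Such a plane meets $\overline S_s$, and it does so in singular points of $S_s$. By Lemma~\ref{lem:smooth}, what is discarded from $\overline S_s$ is in either case the third orbit, $O(uxz)$ or $O(y)$.

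Two conventions are implicit in the tables of \cite{ET}. First, the third orbit is also omitted when $\hh_1$ has an isolated singularity, which happens for $k=1$, $b_1=c_1=0$. Second, the acting group is called $\CC^\ast$ there. This is our $G$ when the canonical weights are coprime. In general one has to take the whole group $G$, as in \cite{ET1}; see Example~\ref{ex:group}.
\end{remark}

\begin{definition}
Let $a>0$. The polynomial $\hh$ has {\em Gabrielov numbers} $(\gamma_1,\gamma_2,\gamma_3)$ if the germ of $\hh-xyz=0$ at the origin is isomorphic to that of
\[
xyz=x^{\gamma_1}+y^{\gamma_2}+z^{\gamma_3}.
\]
The pair $(\tf_1,\tf_2)$ has {\em Gabrielov numbers} $(\gamma_1,\gamma_2;\gamma_3,\gamma_4)$ if the germ of $\tf_1=\tf_2-ZW=0$ is isomorphic to that of
\[
XY=Z^{\gamma_1}+W^{\gamma_2},\qquad ZW=X^{\gamma_3}+Y^{\gamma_4}.
\]
\end{definition}

The existence of these normal forms will be part of what we prove. If one classifies functions instead of their zero sets, the coefficient of $xyz$ becomes a modulus \cite{A2}, which does not affect the exponents.

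For $a<0$ the germ of $\hh-xyz=0$ is not a cusp, and the numbers listed in \cite[Table~8]{ET} have to be understood globally (compare \cite[Section~3]{ET1}). In this case we use polynomial changes of the coordinates and of the generators of the ideal, and we allow a polynomial of degree $\gamma_j$ in place of the $\gamma_j$-th power of a variable.

\section{Invertible pairs}\label{sec:pairs}

\begin{definition}
Let $I_1\sqcup I_2$ and $J_1\sqcup J_2$ be partitions of $\{1,2,3,4\}$ into non-empty blocks, and let $B$ be an integral $4\times4$-matrix with $\det B\neq0$. Put
\[
\pi_s:=\prod_{j\in J_s}x_j,\qquad t_i:=\prod_{j=1}^4x_j^{B_{ij}},\qquad F_s:=\pi_s\Bigl(1-\sum_{i\in I_s}t_i\Bigr).
\]
If $F_1$ and $F_2$ are polynomials, we call $F=(F_1,F_2)$ an {\em invertible pair}. Its {\em transpose} $F^T$ is obtained by transposing $B$ and interchanging the two partitions. Its $s$-th {\em truncation} is the zero set of $F$ after the term $\pi_s$ has been deleted from $F_s$.
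\end{definition}

Since $\det B\neq0$, non-zero coefficients in front of the $t_i$ can be removed by rescaling the variables, and we ignore them. Write $\one_I$ for the indicator vector of a set $I$. The $s$-th truncation is weighted homogeneous with weights $w$ and Gorenstein parameter $a'$ if and only if
\begin{equation}\label{eq:Bw}
Bw=a'\,\one_{I_s}.
\end{equation}

\begin{proposition}\label{prop:transpose}
The pairs
\[
F=(y+x^k-u,\ uxz-um-m')\quad\text{and}\quad(\tf_1,\ ZW-\tf_2)
\]
are invertible and transposed to each other. Moreover:
\begin{itemize}
\item[(i)] The zero set of $F$ is the surface $\hh-xyz=0$.
\item[(ii)] The truncations of $F$ are $S_1$ and $S_2$, and the second truncation of $F^T$ is $\widetilde S$. Their Gorenstein parameters have the sign of $a$.
\item[(iii)] For each of the two pairs there are positive integral weights of the variables such that the weights of all the $t_i$ have the sign of $a$.
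\end{itemize}
\end{proposition}

\begin{proof}
Take $\pi_1=y$ and $\pi_2=uxz$. The exponents of $x^k/y$, $u/y$, $um/uxz$ and $m'/uxz$ are the rows of
\[
B=\bordermatrix{ & y & x & u & z\cr
X & -1 & k & 0 & 0\cr
Y & -1 & 0 & 1 & 0\cr
U & b_2 & b_1-1 & 0 & b_3-1\cr
V & c_2 & c_1-1 & -1 & c_3-1}.
\]
The columns are the exponents of $U^{b_2}V^{c_2}/XY$ and of the three terms of $\tf_2/UV$. A vector in the kernel of $B$ makes $S_2$ homogeneous, so it is a multiple of the weight vector of $S_2$. As $a\neq0$, it is zero by \eqref{eq:Bw}.

Eliminating $u$ gives (i), and the truncations are read off from \eqref{eq:S}. Let $w,a'$ be the weights and the Gorenstein parameter of $S_s$, and let $\widetilde w,\widetilde a$ be those of $\widetilde S$. Then
\[
a'\sum_{i\in I_s}\widetilde w_i=\widetilde w^{\,T}Bw=\widetilde a\sum_{j\in J_2}w_j,
\]
which proves (ii). For (iii), start from the weights of the second truncation, slightly change the weight of $y$, respectively $X$, and clear denominators. This works because that variable has exponent $-1$ in all the $t_i$ of the first equation.
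\end{proof}

Let $F$ be any invertible pair. We call the variable $x_j$ {\em essential} if $j$ is not alone in its block of $J_1\sqcup J_2$. There is then a unique $s=s(j)$ such that $J_s\setminus\{j\}$ has two elements. Both kinds of numbers will be expressed through the set
\[
\Gamma_j(F):=\bigl\{\gamma\geq1\ \big|\ x_j^\gamma/\pi_{s(j)}=t_1^{\nu_1}\cdots t_4^{\nu_4}\text{ for some }\nu\in\ZZ_{\geq0}^4\bigr\}.
\]

\section{Cusp singularities}\label{sec:cusp}
In this section $F$ is an invertible pair with $\Gamma_j(F)\neq\emptyset$ for all essential $x_j$, and the variables carry positive integral weights.

\begin{proposition}\label{prop:cusp}
If all the $t_i$ have positive weight, then the germ of $F=0$ at the origin is isomorphic to that of
\[
\pi_s=\sum_{j:\,s(j)=s}x_j^{\gamma_j}\quad(s=1,2),\qquad\text{where }\gamma_j=\min\Gamma_j(F).
\]
\end{proposition}

\begin{proof}
(1) {\em Reduction.} Consider pairs $H=(H_1,H_2)$ of formal power series such that all terms of $H_s/\pi_s-1$ have positive weight. Let $\mu$ be a term of $H_s-\pi_s$ and let $\{s,s'\}=\{1,2\}$. We use two operations.
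\begin{itemize}
\item[(a)] If $\mu=g\,\pi_s/x_l$ with $l\in J_s$ and $g$ a polynomial, substitute $x_l-g$ for $x_l$.
\item[(b)] If $\mu=g\,\pi_{s'}$ with $g$ a polynomial, replace $H_s$ by $H_s-gH_{s'}$.
\end{itemize}
Either one removes $\mu$, and otherwise changes $H_1/\pi_1$ and $H_2/\pi_2$ only in weights greater than that of $\mu/\pi_s$. Start from $F$ and proceed by increasing weight. The process converges formally. The only terms to which neither operation applies are the powers of the essential $x_j$ with $s(j)=s$. So we arrive at a pair
\begin{equation}\label{eq:N}
N_s=\pi_s-\sum_{j:\,s(j)=s}P_j(x_j).
\end{equation}
We claim that $P_j$ has order $\gamma_j$. After renumbering, we may assume that $j=1$, $2\in J_1$ and $3,4\in J_2$, so that $s(1)=2$.

(2) {\em An invariant.} We work with Laurent series having finitely many terms below any given weight, and we give $dx_l$ the weight of $x_l$. Expanded as a geometric series, $1/H_s$ has poles only along the variables of $\pi_s$. Put
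\[
\Omega(H):=d\log H_1\wedge d\log H_2.
\]
Write this form in the basis $dx_l\wedge dx_{l'}$, and call a term {\em polar} if it has a pole along each of $x_2,x_3,x_4$. The sum of the polar terms of least weight is not changed by the operations. Indeed, (a) changes each term only by terms of greater weight, and it creates no pole along a variable where the term had none. Operation (b) changes $\Omega(H)$ by
\[
\pm\,d\log(1-gH_{s'}/H_s)\wedge d\log H_{s'}=\mp\,\frac{d(g/H_s)\wedge dH_{s'}}{1-gH_{s'}/H_s}.
\]
This has poles only along the variables of $\pi_s$, hence no polar term. Thus $\Omega(F)$ and $\Omega(N)$ have the same polar terms of least weight.

(3) {\em Comparison.} Write $H_s=\pi_s(1-\theta_s)$, so that
\[
d\log H_s=d\log\pi_s-\sum_{r\geq1}\frac1r\,d(\theta_s^r).
\]
Then $\Omega(H)$ is a sum of constant multiples of the forms
\[
[M_1,M_2]:=M\,d\log M_1\wedge d\log M_2,\qquad M:=M_1M_2.
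\]
Here $M_s$ is a product of monomials of $\theta_s$, and $d\log M_s$ is to be read as $d\log\pi_s$ if $M_s=1$. For $H=F$ all these forms have non-zero coefficients and different monomials $M$, because the $t_i$ are independent. So nothing cancels in $\Omega(F)$.

First let $H=N$, and let $[M_1,M_2]$ have a polar term. Then $M\neq1$, since a term of $[1,1]$ has only two poles, and the exponents of $x_2,x_3,x_4$ in $M$ are at most $0$. As $M$ has positive weight, the exponent of $x_1$ is positive. Hence one factor of $M$ comes from $P_1/\pi_2$. So there is no polar term if $P_1=0$. If $P_1$ has order $\gamma$, the polar terms of least weight are those of $[1,x_1^\gamma/\pi_2]$, whose term in $dx_2\wedge dx_3$ is indeed non-zero and polar. By (2) they occur in $\Omega(F)$, and therefore $\gamma\in\Gamma_1(F)$.

Now let $H=F$ and $\beta\in\Gamma_1(F)$, say $M=M_1M_2=x_1^\beta/\pi_2$. Since $M_1$ has no pole along $x_3$ or $x_4$, the monomial $M_2$ has poles along both. Let $e$ be the exponent of $x_2$ in $M_2$. If $e=0$, the term of $[1,M_2]$ in $dx_2\wedge dx_3$ is non-zero and polar. If $e\neq0$, then $M_1\neq1$, and $[M_1,M_2]=dM\wedge d\log M_2$ has the polar term $eM\,d\log x_2\wedge d\log x_3$. In both cases $\Omega(F)$ has a polar term whose weight is at most that of $x_1^\beta/\pi_2$. By (2), $P_1\neq0$ and $\gamma\leq\beta$. This proves the claim.

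(4) {\em Units.} Write $P_j=\varepsilon_jx_j^{\gamma_j}$ with units $\varepsilon_j$. The ideal $(N_1,N_2)$ takes the required form in the coordinates $x_j\exp(\ell_j)$ provided that
\[
\gamma_j\ell_j-\sum_{l\in J_{s(j)}}\ell_l=\log\varepsilon_j\qquad\text{for all essential }x_j.
\]
Since each $x_j^{\gamma_j}/\pi_{s(j)}$ has positive weight, the matrix of this linear system becomes strictly diagonally dominant when its columns are multiplied by the weights. So the system is solvable. Finally, complex analytic germs with isomorphic completed local rings are isomorphic \cite{Ar}.
\end{proof}

The following variant is needed only for the three exceptional cases with $a<0$.

\begin{proposition}\label{prop:neg}
If all the $t_i$ have negative weight, then polynomial changes of coordinates and generators bring $F$ to the form \eqref{eq:N} with polynomials $P_j$ of degree $\max\Gamma_j(F)$.
\end{proposition}

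\begin{proof}
Repeat (1)--(3) with the order of the weights reversed. The reduction now terminates. Each substitution is a polynomial automorphism, because $g$ has smaller weight than $x_l$ and so does not contain $x_l$. Only the treatment of $H=N$ in (3) needs a change. It suffices to show that a form $[M_1,M_2]$ which has a polar term and involves no non-constant term of $P_1$ has at most the weight of $1/\pi_2$.

For such a form, $M\neq1$ and $M$ has no positive exponent. If $M_1=1$, the form is $d\log\pi_1\wedge dM$, so $\pi_2$ divides $1/M$ and we are done. If $M_1\neq1$, then $\pi_1=x_1x_2$, $\pi_2=x_3x_4$, and $x_1$ occurs in $M$. Moreover $M_2\neq1$, since otherwise $M$ is a power of $\pi_1$ and no term has poles along both $x_3$ and $x_4$. So the form is $dM\wedge d\log M_2$, and at most one of $x_2,x_3,x_4$ is missing from $M$. We are done unless, say, $x_3$ is missing. In that case $x_3$ occurs in $M_1$, so $P_3$ is not constant and $x_3$ has smaller weight than $x_1x_2$. As $x_1x_2x_4$ divides $1/M$, the assertion follows.
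\end{proof}

\section{Exceptional orbits}\label{sec:orb}
Let $F$ be an invertible pair such that the $i$-th variable of $F^T$ is essential. Choose $s$ so that $I_s\setminus\{i\}$ has two elements. The $s$-th truncation $S$ of $F$ is given by a binomial and a trinomial, and $t_i$ corresponds to a term of the trinomial. Assume that $S$ has positive weights $w$, and let $a'$ be its Gorenstein parameter. By \eqref{eq:Bw}, $a'\neq0$. Let $O$ be the orbit attached to this term in Section~\ref{sec:DG}.

\begin{proposition}\label{prop:orbit}
If $S$ is smooth along $O$, then the order $\alpha$ of the isotropy group of $O$ is the least element of $\Gamma_i(F^T)$ if $a'>0$, and the greatest element if $a'<0$.
\end{proposition}

\begin{proof}
We may assume that $i=1$, $2\in I_1$ and $3,4\in I_2$, so that $s=2$. Let $e_1$ be the first unit vector. By definition, a positive integer $\beta$ belongs to $\Gamma_1(F^T)$ if and only if
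\begin{equation}\label{eq:Bnu}
B\nu'=\beta e_1-\one_{I_2}\qquad\text{for some }\nu'\in\ZZ_{\geq0}^4.
\end{equation}

According as $1\in I_1$ or $1\in I_2$, the equations of $S^\circ$ are
\[
t_2=1-t_1,\ \ t_4=-t_3\qquad\text{or}\qquad t_2=1,\ \ t_4=-t_3-t_1.
\]
Put $\tau:=t_1$ in the first case and $\tau:=t_1/t_3$ in the second. Then $\tau$ is a local coordinate on $\overline S/G$ centred at $O$. Locally this curve is the quotient of a disc transversal to $O$ by the isotropy group, which acts faithfully because $G$ acts freely on $S^\circ$. Writing $\ord$ for the order of vanishing along $O$, we get
\[
\ord\tau=\alpha,\qquad\ord t_2=0,\qquad\ord t_3=\ord t_4.
\]

Since $S$ is smooth along $O$, the Poincar\'e residue of
\[
\frac{dx_1\wedge\dots\wedge dx_4}{F_1\,(F_2-\pi_2)}=\frac1{\det B}\cdot\frac{d\log t_1\wedge\dots\wedge d\log t_4}{(F_1/\pi_1)(F_2/\pi_2-1)}
\]
is a holomorphic $2$-form without zeros near $O$. By the equations above, it is a constant multiple of $d\log\tau\wedge d\log t_3/(t_2t_4)$. Contract it with the Euler field $\sum w_jx_j\partial/\partial x_j$. This field has no zero on $O$, annihilates $\tau$, and sends $\log t_3$ to $a'\neq0$. It follows that $d\log\tau/(t_2t_4)$ is a holomorphic $1$-form without zeros near $O$. Since $d\log\tau$ has a simple pole along $O$, we conclude that $\ord t_4=-1$. For the vector $\nu:=(\ord x_j)_j\in\ZZ_{\geq0}^4$ this gives
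\[
B\nu=(\ord t_1,\dots,\ord t_4)^T=\alpha e_1-\one_{I_2}.
\]
Hence $\alpha\in\Gamma_1(F^T)$.

If $\beta,\nu'$ is any solution of \eqref{eq:Bnu}, then $B(\alpha\nu'-\beta\nu)=(\beta-\alpha)\one_{I_2}$. By \eqref{eq:Bw},
\[
\alpha\nu'-\beta\nu=\frac{\beta-\alpha}{a'}\,w.
\]
Some coordinate $x_l$ does not vanish on $O$. Then $\nu_l=0$, and the $l$-th entry of this equation shows that $(\beta-\alpha)/a'\geq0$.
\end{proof}

\section{Strange duality}\label{sec:dual}

\begin{theorem}[Ebeling--Takahashi]\label{thm:main}
Let $\hh$ be a virtual singularity with dual pair $(\tf_1,\tf_2)$. Then the three Dolgachev numbers of $(\tf_1,\tf_2)$ are the Gabrielov numbers of $\hh$, and the four Dolgachev numbers of $\hh$ are the Gabrielov numbers of $(\tf_1,\tf_2)$. The two which come from $\hh_1$ are the exponents of $Z,W$, and the two which come from $\hh_2$ are the exponents of $X,Y$.
\end{theorem}

\begin{proof}
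Let $F$ be the pair of Proposition~\ref{prop:transpose}, and first let $a>0$. The essential variables $x,u,z$ of $F$ correspond to the three terms of $\tf_2$. By Lemma~\ref{lem:smooth} and Proposition~\ref{prop:orbit}, applied to $F^T$, the Dolgachev numbers of $(\tf_1,\tf_2)$ are the minima of the three sets $\Gamma_j(F)$. By Proposition~\ref{prop:cusp}, they are the Gabrielov numbers of $\hh$.

The variables $U,V$ of $F^T$ correspond to the terms $um,m'$ of $S_1$, and $X,Y$ correspond to the terms $x^k,u$ of $S_2$. In the same way, the Dolgachev numbers of $\hh$ are the minima of the four sets $\Gamma_i(F^T)$, and hence they are the Gabrielov numbers of $(\tf_1,\tf_2)$.

For $a<0$, replace minima by maxima and Proposition~\ref{prop:cusp} by Proposition~\ref{prop:neg}.
\end{proof}

\section{Examples}

\begin{example}
Type ${\rm IIB}^\sharp$ with $k=3$, $n=2$ is the virtual singularity $W^\sharp_{1,-1}$, given by $\hh=y^2+x^3y+yz^2-x^4z$. Its dual is $L_{10}$, given by $XY-ZW$ and $X^3+YW+Z^2$. Along the $Y$-axis the coordinates $X,Y,W,Z$ vanish to the orders $3,0,2,1$. Taking these as exponents, we find
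\[
\Bigl(\frac{x^3}{y}\Bigr)^3\Bigl(\frac uy\Bigr)^0\Bigl(\frac{uy}{uxz}\Bigr)^2\Bigl(\frac{yz^2}{uxz}\Bigr)^1=\frac{x^7}{uxz}.
\]
This one identity gives both the isotropy group $\ZZ/7\ZZ$ of the $Y$-axis and the exponent $7$ of the cusp $\hh-xyz=0$, which is of type $T_{2,5,7}$.
\end{example}

\begin{example}\label{ex:group}
Type IIA with $k=3$, $n=5$ has $a=16$, so it satisfies the hypothesis of \cite{ET}. The polynomial $\hh_1=x^3y^2+z^5-x^4z$ is homogeneous, so all orbits of $\CC^\ast$ outside the origin have the same isotropy group. For the group $G$, the orbits $O(um)$ and $O(m')$ have isotropy groups of orders $2$ and $8$, which are the values in \cite[Table~7]{ET}. So the second convention in Remark~\ref{rem:conv} is necessary for the theorem to hold.
\end{example}

\end{document}
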